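# Periodic orbits of magnetic systems on tori without a non-resonance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder, Merry and Paternain found $2N+1$ contractible $\tau$-periodic orbits, and generically $2^{2N}$, for product magnetic fields on the flat torus $\mathbb T^{2N}$ satisfying a pointwise non-resonance condition. We remove this condition for an open dense set of product fields. For every metric and every closed 2-form on $\mathbb T^n$, we prove the corresponding bounds for almost every period. The word "almost" cannot be dropped: for each $n\ge3$ there is a smooth system on the flat $\mathbb T^n$ with no $\tau$-periodic orbit at all.

## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ carry a Riemannian metric $g$ and a closed 2-form $\sigma$, and define $Y$ by $g(Yv,w)=\sigma(v,w)$. For $V\in C^\infty(\mathbb R/\mathbb Z\times\mathbb T^n)$ and $\tau>0$, consider
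$$\nabla_t\dot x=Y(x)\dot x-\nabla V(t/\tau,x).\tag{1}$$
We say that *the Arnold bounds hold* if (1) has at least $n+1$ contractible $\tau$-periodic solutions, and at least $2^n$ when all of them are nondegenerate.

### Previous results

A *product field* on the standard flat torus $\mathbb T^{2N}=(\mathbb T^2)^N$ is a sum of forms $a_j\,dx_1\wedge dx_2$ on the factors, with $a_j\in C^\infty(\mathbb T^2)$. Frauenfelder, Merry and Paternain [FMP2, Theorem A+] proved the Arnold bounds for product fields such that
$$2\pi k_j<\tau a_j(x)<2\pi(k_j+1)\quad\text{for all }x\in\mathbb T^2,\qquad k_j\in\mathbb Z.\tag{2}$$
This forces each $a_j$ to be nowhere zero and to have oscillation less than $2\pi/\tau$. They leave open whether periodic solutions always exist. (Their $\sigma$ is our $-\sigma$, which affects none of the statements.)

For general $g$ and $\sigma$, their paper [FMP1] treats small $\tau$, and all $\tau$ when $\sigma$ is exact. Later Floer theories [G, GM] concern Hamiltonians with compact support or linear growth, and results such as [ABM] prescribe the energy of an autonomous system. To my knowledge, [FMP1, FMP2] remain the best results on (1) for non-exact $\sigma$.

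### New results

For $a\in C^\infty(\mathbb T^2)$, let $\bar a$ be its mean. Let $m(a)$ and $M(a)$ be the infimum and supremum of its averages over closed geodesics. Let $\mathcal G$ be the set of $a$ such that

- $m(a)\ne0$ and $M(a)\ne0$;
- the Fourier support of $a$ is not contained in a line through the origin.

The set $\mathcal G$ is $C^0$-open. It is also $C^\infty$-dense: add a small trigonometric polynomial and then a small constant.

**Theorem 1.** *Let $\sigma$ be a product field on the flat $\mathbb T^{2N}$. If all $a_j$ lie in $\mathcal G$, then the Arnold bounds hold for every $\tau>0$ and every $V$. More generally, they hold for every $V$ if each $j$ satisfies one of the following:*

1. *$a_j\in\mathcal G$;*
2. *$a_j$ has non-zero average on every closed geodesic, and $\tau\bar a_j\notin2\pi\mathbb Z$;*
3. *$\tau|\bar a_j|<2\pi$.*

*Suppose in addition that some $a_j\in\mathcal G$ has $\tau|\bar a_j|\ge2\pi$, and either $\tau\bar a_j\in2\pi\mathbb Z$ or $m(a_j)<0<M(a_j)$. Then there are infinitely many contractible $\tau$-periodic solutions.*

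The inequalities (2) imply alternative 2, so Theorem 1 contains [FMP2, Theorem A+]. Nondegeneracy holds for generic $V$ [FMP2, §3.1].

**Theorem 2.** *Let $g$ be any metric and $\sigma$ any closed 2-form on $\mathbb T^n$.*

*(a) For every $V$, the Arnold bounds hold for almost every $\tau>0$.*

*(b) For almost every $\tau>0$, there are at least $2^n$ contractible $\tau$-periodic solutions for a $C^\infty$-open and dense set of $V$.*

**Theorem 3.** *For every $n\ge3$ there are smooth $\sigma$ and $V$ on the standard flat $\mathbb T^n$ such that (1) with $\tau=2\pi$ has no $2\pi$-periodic solution, in any homotopy class. If $n$ is even, $\sigma$ can be chosen symplectic.*

Theorem 1 leaves a nowhere dense set of product fields undecided at some periods. In particular, I do not decide whether an example as in Theorem 3 exists on $\mathbb T^2$.

The proofs use the Lagrangian action. The linking argument follows Conley and Zehnder [CZ]. Theorem 2 combines Struwe's monotonicity argument [S], the Fadell–Rabinowitz index [FR] used in the spirit of Bahri and Berestycki [BB], and a variant of Bangert's trick for moving long loops cheaply [B].

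## 2. A minimax lemma

Let $\tilde\Lambda=H^1(\mathbb R/\tau\mathbb Z,\mathbb R^n)$, with norm $\|\cdot\|$, and let $\Lambda=\tilde\Lambda/\mathbb Z^n$. Evaluation at $0$ is a homotopy equivalence $\Lambda\to\mathbb T^n$. We use rational coefficients and let $o$ generate $H^n(\Lambda)$.

Let $\mathcal A(x)$ be the integral of $\sigma$ over a disc bounded by $x$, and put
$$K(x)=\tfrac12\int|\dot x|_g^2\,dt,\qquad S(x)=K(x)-\mathcal A(x)-\int V(t/\tau,x)\,dt.$$
The functional $S$ is smooth. Its critical points are the contractible $\tau$-periodic solutions, and the two notions of nondegeneracy agree.

A *bounded* sequence $x_l$ with $dS(x_l)\to0$ has a convergent subsequence. Indeed, we may assume $x_l\to x$ weakly and uniformly, and then $dS(x_l)(x_l-x)\to0$ gives strong convergence.

Let $\Phi^s$ be the flow of $-\nabla S/(1+\|\nabla S\|)$. Its speed is less than $1$.

Call $\Theta\in H_*(\Lambda,\{S<b\})$ *essential* if $\Theta\cap o\ne0$. Then $\Theta\cap\omega\neq0$ for every non-zero $\omega\in H^*(\Lambda)$, because $\omega$ divides $o$. Set
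$$c(\omega)=\inf\{c\ge b:\ \Theta\cap\omega\text{ vanishes in }H_*(\Lambda,\{S<c\})\}.$$
Since chains have compact support, $c(\omega)$ is finite and $\Theta\cap\omega$ does not vanish modulo $\{S<c(\omega)\}$.

**Lemma 4.** *Let $\Theta$ be essential. Suppose that for each $\omega\ne0$, with $c=c(\omega)$, there is $L$ such that $\Theta\cap\omega$ vanishes modulo*
$$X_\varepsilon=\{S<c\}\cup\{S<c+\varepsilon,\ K<L\}$$
*for all $\varepsilon>0$. Then the Arnold bounds hold. The hypothesis on $X_\varepsilon$ is automatic if $\|dS\|\ge1$ outside a bounded set.*

*Proof.* Under the last assumption, $\Phi^1\{S<c+\varepsilon\}\subset X_\varepsilon$ for $\varepsilon<1/2$ and a suitable $L$. This proves the last assertion.

We may assume there are finitely many critical points. Let $P$ be the set of those at level $c$. Let $U$ be a union of disjoint contractible open neighbourhoods of the points of $P$, containing the $2r$-neighbourhood of $P$.

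Suppose $x\in X_\varepsilon$ and $\Phi^r(x)\notin\{S<c\}\cup U$. The orbit segment from $x$ to $\Phi^r(x)$ lies in a fixed bounded set, satisfies $c\le S<c+\varepsilon$, and stays at distance at least $r$ from $P$. On it, $\|dS\|$ has a positive lower bound independent of small $\varepsilon$. For small $\varepsilon$ the action would drop by more than $\varepsilon$, which is impossible. Hence $\Theta\cap\omega$ vanishes modulo $\{S<c\}\cup U$. In particular $P\ne\emptyset$.

A class $\omega'$ of positive degree lifts to $H^*(\Lambda,U)$. By the relative cap product, $\Theta\cap(\omega\omega')$ vanishes modulo $\{S<c\}$. So $c(\omega\omega')<c(\omega)$ whenever $\omega\omega'\ne0$. This gives $n+1$ critical values.

In the nondegenerate case, take $U$ to consist of balls in Morse charts. By excision, $H_*(\{S<c\}\cup U,\{S<c\})$ has dimension $\#P$. With $c(0)=-\infty$, the exact sequence of the triple gives
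$$\dim\{\omega:c(\omega)\le c\}-\dim\{\omega:c(\omega)<c\}\le\#P.$$
Summing over $c$ gives $2^n$ critical points. ∎

## 3. One particle at high speed

In this section $\mathbb R^2=\mathbb C$ is flat, $\sigma=a\,dx_1\wedge dx_2$, and $S^0=K-\mathcal A$.

For a unit vector $\nu$ of rational direction, let $k_\nu$ be the primitive lattice vector in that direction. Let $a_\nu(p)$ be the average of $a$ on the line $\langle\nu,x\rangle=p$, and put $f_\nu=a_\nu-\bar a$. This function has mean zero and period $\pi_\nu=1/|k_\nu|$. Grouping the Fourier series of $a$ by directions gives
$$a(x)=\bar a+\sum_\nu f_\nu(\langle\nu,x\rangle),\qquad \sum_\nu\varepsilon_\nu<\infty,\quad\text{where }\varepsilon_\nu=|k_\nu|\,\|f_\nu\|_\infty .$$
Such sums contain one vector from each pair $\pm\nu$.

**Lemma 5.** *If $a$ satisfies alternative 2 or 3 of Theorem 1, then $\|dS^0(x)\|\to\infty$ as $K(x)\to\infty$.*

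*Proof.* Suppose $dS^0(x_l)$ is bounded and $R_l=\|\dot x_l\|_2\to\infty$. Put $u_l=(x_l-x_l(0))/R_l$. Then $\ddot u_l-a(x_l)i\dot u_l\to0$ in $H^{-1}$.

Since $L^2$ embeds compactly in $H^{-1}$, along a subsequence $u_l\to u$ in $H^1$ and $a(x_l)\to\tilde a$ weak-* in $L^\infty$. Here $\|\dot u\|_2=1$ and $\ddot u=\tilde a\,i\dot u$. Hence $\dot u=re^{i\vartheta}$ with $r>0$ constant and $\dot\vartheta=\tilde a$.

For $k\in\mathbb Z^2$ we have, in distributions,
$$\langle k,\dot u_l\rangle e^{2\pi i\langle k,x_l\rangle}=\frac1{2\pi iR_l}\frac d{dt}e^{2\pi i\langle k,x_l\rangle}\to0 .$$
So every weak limit of $e^{2\pi i\langle k,x_l\rangle}$ vanishes a.e. where $\langle k,\dot u\rangle\ne0$. Therefore $\tilde a=\bar a$ a.e. where $\dot u$ has irrational direction, and $\tilde a\in[\min a_\nu,\max a_\nu]$ a.e. on $\{\dot u\perp\nu\}$. On the latter set $\vartheta$ takes discrete values, so also $\dot\vartheta=0$ a.e.

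Under alternative 2, all the sets $\{\dot u\perp\nu\}$ are therefore null. Then $\tau\bar a=\vartheta(\tau)-\vartheta(0)\in2\pi\mathbb Z$, a contradiction. Under alternative 3, $\vartheta$ is monotone and changes by less than $2\pi$, so it is constant. This is impossible for a closed curve. ∎

**Lemma 6.** *Suppose $\bar a=1$ and $f_\nu\not\equiv0$. There is $h\in\mathbb R$ such that $\phi''=-a_\nu(\phi)$ has no solution with $\phi(0)=h$ and $\phi'(s)+s\in L^2(\mathbb R)$.*

We call such an $h$ *forbidden*. Then $h+\pi_\nu$ and $h-\pi_\nu$ are also forbidden.

*Proof.* For such a solution, $\phi'+s$ is Lipschitz and so tends to $0$ at $\pm\infty$. Thus $\phi'(s_0)=0$ for some $s_0$. By uniqueness $\phi$ is symmetric about $s_0$, and the asymptotics force $s_0=0$.

If $a_\nu(h)=0$, then $\phi$ would be constant, so $h$ is forbidden. It remains to treat $a_\nu>0$.

Let $A$ be a primitive of $a_\nu$ and let $\rho=(A^{-1})'$. This function is periodic and non-constant, with mean $1$. For $w=-\phi'$, conservation of energy gives $ds/dw=\rho(A(h)-w^2/2)$. Since $s-w\to0$, we obtain $T(A(h))=0$, where
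$$T(E)=\int_0^\infty\big(\rho(E-w^2/2)-1\big)\,dw .$$
Integration by parts shows that this integral converges uniformly in $E$. The Fourier coefficients of $T$ are those of $\rho-1$ multiplied by non-zero Fresnel integrals. Hence $T\not\equiv0$, and any $h$ with $T(A(h))\ne0$ is forbidden. ∎

A *well of depth $D$* is a non-empty bounded open set $W\subset\tilde\Lambda$ such that $S^0\ge\inf_WS^0+D$ on $\partial W$.

**Proposition 7.** *Let $a\in\mathcal G$ and $\tau|\bar a|\ge2\pi$. Suppose $\tau\bar a\in2\pi\mathbb Z$ or $m(a)<0<M(a)$. Then for every $D>0$ there is a well of depth $D$ on which $K\ge D$.*

*Proof.* By swapping the coordinates if necessary and rescaling time, assume $\bar a=1$. Below, $R$ is a large parameter, and $c,C>0$ do not depend on $R$.

**Step 1: a reference loop.** We choose non-parallel $\nu',\nu''$ with $f_{\nu'},f_{\nu''}\not\equiv0$, and a loop $u$ with $\dot u=ie^{i\vartheta}$, as follows.

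- If $\tau\in2\pi\mathbb Z$, take $\vartheta(t)=t$. Then $u$ covers a circle.
- Otherwise choose $\nu'$ with $\min a_{\nu'}<0$. Let $\vartheta$ increase at unit speed through $2\pi$, except that it pauses for time $(\tau-2\pi)/2$ at each of the two values with $e^{i\vartheta}=\pm\nu'$. Then $u$ is a stadium.

Let $Z=\{t:e^{i\vartheta(t)}\in\{\pm\nu',\pm\nu''\}\}$. Each component $Z_j$ is a *point* $t_j$ or one of the two pauses, which we call *segments*. The complementary intervals have length less than $\pi$. On $Z_j$, both $\nu_j=e^{i\vartheta}$ and $d_j=\langle\nu_j,u\rangle$ are constant.

Write
$$x=Ru+\eta,\qquad \eta=(\alpha+i\beta)e^{i\vartheta},\qquad p_j=\langle\nu_j,x\rangle,$$
so that $p_j=Rd_j+\alpha$ on $Z_j$. Let $Q(x)=\frac12\int(|\dot x|^2+\langle i\dot x,x\rangle)\,dt$. Direct computation gives $dQ(u)\eta=-\int_Z\alpha\,dt$, and
$$2Q(\eta)=\int\big(\dot\alpha^2-\alpha^2+(\dot\beta+\alpha)^2\big)\,dt\qquad\text{if }\alpha|_Z=0 .$$
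By Wirtinger's inequality on the complementary intervals, the last expression is positive unless $\eta\in\mathbb R\dot u$.

Fix a bump function $\chi_0\ge0$, not identically zero and supported away from $Z$. Let $\Sigma=\{\eta:\int\chi_0\langle\eta,\dot u\rangle\,dt=0\}$. Then
$$Q(\eta)+C\Big(\int_Z\alpha^2\,dt+\sum_{\text{points}}\alpha(t_j)^2\Big)\ge c\|\eta\|^2\qquad(\eta\in\Sigma).\tag{3}$$
Otherwise there would be unit vectors $\eta_l\in\Sigma$ with $\limsup Q(\eta_l)\le0$ for which the bracket tends to $0$. By positivity their weak limit would be $0$, giving $Q(\eta_l)\to1/2$, a contradiction.

**Step 2: oscillatory integrals.** Let $F_\nu$ be the mean-zero periodic primitive of $f_\nu$. Both $F_\nu$ and its mean-zero primitive are bounded by $\|f_\nu\|_\infty$. With $p=\langle\nu,x\rangle$ and $q=\langle i\nu,x\rangle$,
$$S^0(x)=Q(x)-\sum_\nu\int F_\nu(p)\,\dot q\,dt .$$
Each summand is unchanged when $\nu$ is replaced by $-\nu$. For $\theta=\vartheta-\arg\nu$ we have
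$$\dot p=-R\sin\theta+\langle\nu,\dot\eta\rangle,\qquad \dot q=R\cos\theta+\langle i\nu,\dot\eta\rangle .$$
Thus $|\dot q+\dot p\cot\theta|\le|\dot\eta|/|\sin\theta|$. On an interval $J$ where $\sin\theta\neq0$, the function $\cot\theta$ is monotone. Integrating $F_\nu(p)\dot p\cot\theta$ by parts gives
$$\Big|\int_JF_\nu(p)\dot q\,dt\Big|\le\|f_\nu\|_\infty\Big(4\big\|\tfrac1{\sin\theta}\big\|_{L^\infty(J)}+\big\|\tfrac1{\sin\theta}\big\|_{L^2(J)}\|\eta\|\Big).\tag{4}$$

Off the segments, apply (4) where $|\sin\theta|\ge R^{-1/2}$. Use the trivial bound on the rest, which has measure $O(R^{-1/2})$. On a segment, $|\sin\theta|\ge c/|k_\nu|$ if $\nu\ne\pm\nu'$. Hence, uniformly in $\nu$ and in the interval $J$,
$$\Big|\int_JF_\nu(p)\dot q\,dt\Big|\le C\varepsilon_\nu\big(R^{1/2}+R^{1/4}\|\eta\|\big),\tag{5}$$
provided $J$ does not overlap a segment when $\nu=\pm\nu'$.

Put $A_\nu(p)=p+F_\nu(p)$. Expanding $Q(Ru+\eta)$ and summing (5), we get
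$$S^0(x)=b_R+Q(\eta)-R\sum_{\text{segments}}\int_{Z_j}A_{\nu_j}(p_j)\,dt+O\big(R^{1/2}+R^{1/4}\|\eta\|\big),\tag{6}$$
where $b_R$ does not depend on $\eta$.

**Step 3: the candidate well.** For each point $t_j$, choose an open interval $I_j$ of length $\pi_{\nu_j}$ with forbidden endpoints and with $Rd_j\in\bar I_j$. For each segment, choose $h_j$ with $|h_j-Rd_j|\le1$ and $a_{\nu_j}(h_j)<0$. Keep these endpoints and the $h_j$ fixed modulo $\pi_{\nu_j}$ as $R$ varies.

Let $O_R$ be the set of $x=Ru+\eta$ with $\eta\in\Sigma$ and
$$\|\eta\|<R^{1/2},\qquad p_j(t_j)\in I_j\ \text{ for points},\qquad \max_tp_j(t)<h_j\ \text{ for segments}.$$
It is convex and open in $Ru+\Sigma$. We write $\partial O_R$ for its boundary there.

For a segment, let $A_j^*$ be the maximum of $A_{\nu_j}$ on $(-\infty,h_j]$. It is attained strictly below $h_j$, within bounded distance of $h_j$. For $x\in\bar O_R$ we have on $Z_j$
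$$A_j^*-A_{\nu_j}(p_j)\ge\max(0,|\alpha|-C),\qquad|\alpha|\le CR^{1/2}.$$
So for large $R$, the quantity $R(A_j^*-A_{\nu_j}(p_j))$ exceeds any prescribed multiple of $\alpha^2$, up to an additive constant. Also $|\alpha(t_j)|\le1$ at the points. With $b_R'=b_R-R\sum|Z_j|A_j^*$, (3) and (6) give
$$S^0\ge b_R'+c\|\eta\|^2-CR^{1/2}\quad\text{on }\bar O_R.\tag{7}$$

For a comparison loop, choose $\eta$ of bounded norm, vanishing on $\operatorname{supp}\chi_0$ and constant near each $Z_j$. Arrange that $p_j(t_j)\in I_j$ at points and that $p_j$ realizes $A_j^*$ on segments. For large $R$ this loop lies in $O_R$, so (6) gives
$$\inf_{O_R}S^0\le b_R'+CR^{1/2}.\tag{8}$$
Since $O_R\ne\emptyset$, its closure is described by the corresponding weak inequalities.

Let $W_R$ be the union of all time translates of $O_R$. For $x\in O_R$, the function
$$s\mapsto\int\chi_0(t)\langle x(t+s)-Ru(t),\dot u(t)\rangle\,dt$$
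vanishes at $0$ and has derivative $R\int\chi_0+O(R^{1/2})>0$ there. So every loop near $x$ has a translate in $O_R$, and $W_R$ is open. It is bounded, its boundary consists of translates of points of $\partial O_R$, and $K\ge cR^2$ on it.

Since $S^0$ is invariant under time translation, it suffices to prove
$$\inf_{\partial O_R}S^0-\inf_{O_R}S^0\to\infty\qquad(R\to\infty).$$

**Step 4: blow-up.** Suppose instead that, along a sequence $R\to\infty$, there are $x_R\in\partial O_R$ with $S^0(x_R)\le\inf_{O_R}S^0+O(1)$. By (7) and (8), $\|\eta_R\|=O(R^{1/4})$. After passing to a subsequence, the constraint attached to one fixed $Z_j$ is therefore an equality, at some time $t_R$. Write $\nu=\nu_j$.

If $Z_j$ is a point, then $t_R=t_j$. If it is a segment, let $t'\in Z_j$ be nearest to $t_R$, at distance $d$. Then
$$0\le p_j(t_R)-p_j(t')\le-cRd^2+CR^{1/4}d^{1/2},$$
so $d=O(R^{-1/2})$.

Let $\phi_R(s)$ be $p_j(t_R+R^{-1/2}s)$ minus a multiple of $\pi_\nu$, chosen so that $\phi_R(0)=h$ is independent of $R$. Then
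$$\phi_R'=-R^{1/2}\sin\theta+R^{-1/2}\langle\nu,\dot\eta_R\rangle .$$
The first term is locally uniformly bounded, and the second is bounded in $L^2(ds)$ over a period. Along a subsequence, $\phi_R\to\phi$ locally uniformly and weakly in $H^1_{\rm loc}(\mathbb R)$. If $Z_j$ is a point, the first term tends to $-s$, so $\phi'+s\in L^2(\mathbb R)$.

For $\xi\in C_c^\infty(\mathbb R)$, put $x_R^\xi(t)=x_R(t)+\xi(R^{1/2}(t-t_R))\nu$. This loop lies in $Ru+\Sigma$, at distance $O(R^{1/4})$ from $Ru$. We claim that
$$R^{-1/2}\big(S^0(x_R^\xi)-S^0(x_R)\big)\to\Delta(\xi):=\int\Big(\phi'\xi'+\tfrac12\xi'^2-A_\nu(\phi+\xi)+A_\nu(\phi)\Big)ds .$$

The kinetic energy gives the first two terms. The constant field and direction $\nu$ together have flux $\int A_\nu(p)\dot q\,dt$. This gives the last two terms, because $q$ is unchanged and $\dot q=R(1+o(1))+O(|\dot\eta_R|)$ on the interval of modification. On that interval each other direction $\mu$ contributes $O(R^{1/4})$ by (4), and at most $C\varepsilon_\mu R^{1/2}$ by (5). By dominated convergence their sum is $o(R^{1/2})$. This proves the claim.

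It follows that $\Delta(\xi)\ge0$ whenever $x_R^\xi\in\bar O_R$ for large $R$. Only the constraint attached to $Z_j$ can fail.

**Step 5: contradiction.** If $Z_j$ is a segment, every $\xi\le0$ is allowed. Linearizing gives $\phi''\ge-a_\nu(\phi)$ in distributions. Since $a_\nu(h)<0$, the function $\phi$ is strictly convex near $0$. But $\phi\le h=\phi(0)$, a contradiction.

If $Z_j$ is a point, then after passing to a subsequence all $\xi$ with $\xi(0)$ in a fixed closed interval of length $\pi_\nu$ are allowed. Integration by parts gives
$$\Delta(\xi)=\int\Big((\phi'+s)\xi'+\tfrac12\xi'^2-F_\nu(\phi+\xi)+F_\nu(\phi)\Big)ds .$$

Fix a cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For arbitrary $\xi$, choose $k\in\mathbb Z$ so that $\xi_L=\xi+k\pi_\nu\chi(\cdot/L)$ is allowed. For large $L$, periodicity of $F_\nu$ shows that $\Delta(\xi_L)-\Delta(\xi)$ is an integral over $L\le|s|\le2L$.

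The derivative terms in this integral are $O(L^{-1/2})$. So are the integrals of $F_\nu(\psi)$ for $\psi=\phi$ and $\psi=\phi+\xi_L$. To see this, write
$$F_\nu(\psi)=F_\nu(\psi)\frac{\psi'+s}{s}-\frac{F_\nu(\psi)\psi'}{s},$$
apply Cauchy–Schwarz to the first term, and integrate the second by parts.

Letting $L\to\infty$ gives $\Delta(\xi)\ge0$ for every $\xi$. Hence $\phi''=-a_\nu(\phi)$ on $\mathbb R$. This is impossible because $h$ is forbidden. ∎

## 4. Proof of Theorem 1

Each $a_j$ satisfies the hypothesis of Lemma 5 or of Proposition 7. Indeed, if $a_j\in\mathcal G$ satisfies neither alternative 3 nor the hypothesis of Proposition 7, then $\tau\bar a_j\notin2\pi\mathbb Z$ and $0\notin[m(a_j),M(a_j)]$. So alternative 2 holds.

Write loops as $(x,y)$, where $x$ collects the particles covered by Proposition 7 and $y$ the others. Then $S$ equals $S_1(x)+S_2(y)$ plus a bounded term with bounded gradient, where $S_1,S_2$ are sums of one-particle actions. By Lemma 5,
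$$\|\nabla_yS\|\ge1\quad\text{for $y$ outside a fixed bounded set}.\tag{9}$$

The form $(a_j-\bar a_j)\,dx_1\wedge dx_2$ has a periodic primitive. Hence $S_2(y)=Q_2(y)+O(\|\dot y\|_2)$, where $Q_2$ is the action of the mean field. Relative to $K$, the form $Q_2$ has weight $1-\tau\bar a_j/(2\pi l)\ne0$ on the Fourier mode $l\neq0$ of particle $j$.

So the space of loops $y$ is $\mathbb T'\times H^-\times H^+$. Here $\mathbb T'$ is the torus of constant loops, $H^-$ is finite-dimensional, and $\pm Q_2$ is coercive on $H^\pm$. Thus $S_2$ is bounded below on $\mathbb T'\times H^+$ and tends to $-\infty$ on $\mathbb T'\times H^-$. Let $B$ be a large closed ball in $H^-$.

**Case 1: there is no $x$.** Choose $b$ and $B$ so that $S\ge b$ on $\mathbb T'\times H^+$ and $S<b$ on $\mathbb T'\times\partial B$. The class $\Theta=[\mathbb T'\times B]$ is essential, because $\Theta\cap o=\pm[B]$ projects to a generator of $H_*(H^-,H^-\setminus0)$. Now apply Lemma 4 and (9).

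**Case 2: $x$ is present.** A product of wells from Proposition 7 is a well $W$ of depth $D$ for $S_1$. Let $s_0=\inf_WS_1$, and choose $x_0\in W$ with $S_1(x_0)\le s_0+1$. There are $C$ and $B$, *independent of $D$*, such that

- $S\ge s_0-C$ on $W\times\mathbb T'\times H^+$;
- $S\le s_0+C$ on $\{x_0\}\times B$;
- $S<s_0-C-1$ on $\{x_0\}\times\partial B$.

Multiply the vector field of $\Phi$ by a cutoff that vanishes for $S\le s_0-C-1$ and equals $1$ for $S\ge s_0-C$. Along an orbit starting in $\{x_0\}\times B$, the action drops by at most $2C+1$.

Where (9) applies, the speed is at most the rate of decrease of $S$. So $y$ stays in a bounded set independent of $D$. Consequently $S_1(x)\le s_0+C'$, with $C'$ independent of $D$. If $D>C'$, then $x$ never leaves $W$.

At any flow time, the $H^-$-component defines a map $B\to H^-$ fixing $\partial B$. This map has a zero, and at that point $S\ge s_0-C$. By compactness of $B$, some orbit satisfies $S\ge s_0-C$ for all time. This orbit is bounded, so it accumulates at a critical point with $x\in\bar W$, and hence with $K\ge D$.

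Since $D$ is arbitrary, there are infinitely many solutions. ∎

## 5. Proof of Theorem 2

Add a constant to make $V\ge0$, and rescale all loops to period $1$. The action becomes
$$S_\tau=\tau^{-1}K-\mathcal A-\tau\int_0^1V(t,x)\,dt,$$
which is non-increasing in $\tau$. For $\mu>0$ and $r\ge0$, put
$$N(\mu,r)=\{x\in\tilde\Lambda:\mu K(x)-\mathcal A(x)<-r\}.$$
These sets are invariant under $\mathbb Z^n$ and under the circle action by time translation.

**Lemma 8.** *Given $0<\mu<\mu'$ and $r\geq0$, there are $r'\geq0$ and a continuous map $(c,x)\mapsto B_cx$ from $\mathbb R^n\times\tilde\Lambda$ to $\tilde\Lambda$ such that*
$$B_0=\mathrm{id},\qquad B_{c+k}x=B_c(x+k)=B_cx+k\quad(k\in\mathbb Z^n),\qquad B_cN(\mu',r')\subset N(\mu,r).$$

*Proof.* Let $\delta>0$ be small. Choose a smooth $\chi:\mathbb R\to\mathbb R$ with $\chi(s+1)=\chi(s)+1$ and $\chi=0$ on $[-\frac12+\delta,\frac12-\delta]$. Choose a smooth 1-periodic $\rho:\mathbb R\to[0,1]$ that vanishes within distance $\delta$ of $\frac12+\mathbb Z$ and equals $1$ at distance at least $2\delta$.

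Define a loop $\gamma_c$ and a monotone reparametrization $\varphi_c$ by
$$\gamma_c(t)_j=\chi(c_j+\tfrac14\sin2\pi t),\qquad \dot\varphi_c(t)=\lambda_c\prod_j\rho(c_j+\tfrac14\sin2\pi t),$$
with $\varphi_c(0)=0$ and $\lambda_c$ chosen so that $\varphi_c(1)=1$. As $\delta\to0$, $\lambda_c\to1$ uniformly in $c$.

Set $B_cx=x\circ\varphi_c+\gamma_c$. The identities are immediate. Continuity follows because composition with $\varphi_c$ is uniformly bounded on $H^1$ and is continuous in $c$ on smooth loops.

Whenever $\dot\varphi_c\ne0$, we have $\gamma_c\in\mathbb Z^n$ and $\dot\gamma_c=0$. Hence $K(B_cx)\le\lambda_cK(x)+C_\delta$. Taking $c\in[0,1]^n$ and using the linear homotopy from $x\circ\varphi_c$ to $B_cx$, we also get
$$|\mathcal A(B_cx)-\mathcal A(x)|\le C_\delta\big(1+K(x)^{1/2}\big).$$
For small $\delta$ it follows that $(\mu K-\mathcal A)(B_cx)\le(\mu'K-\mathcal A)(x)+C$. ∎

**Stabilization of the index.** For a circle-invariant set $N$, let $\operatorname{ind}N$ be the least $d\ge0$ such that $e^d=0$ in the Borel cohomology $H^*_{S^1}(N)$, where $e$ is the Euler class. The index is monotone under equivariant maps.

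Filling a loop by the cone from its mean $\bar x$ gives $|\mathcal A(x)|\le C\|x-\bar x\|_2\|\dot x\|_2$. So $|\mathcal A|\le CK/l$ on loops whose Fourier coefficients of orders $1,\dots,l$ vanish. For large $l$, these coefficients therefore map $N(\mu,0)$ equivariantly to $\mathbb C^{nl}\setminus0$. All weights of this representation are non-zero, so its complement of the origin has index $nl$.

Thus $\iota(\mu)=\min_r\operatorname{ind}N(\mu,r)$ is a finite, non-increasing, integer-valued function. It is locally constant off a discrete subset of $(0,\infty)$. It is therefore enough to treat $1/\tau\in(\mu_1,\mu_2)$, where $\mu_0<\mu_1<\mu_2<\mu_3$ and $\iota(\mu_0)=\iota(\mu_3)=d$.

Choose sets $N_j=N(\mu_j,r_j)$ successively:

- Choose $r_0$ with $\operatorname{ind}N_0=d$.
- By Lemma 8, choose $r_1$ and $B$ with $B_cN_1\subset N_0$.
- Put $r_2=r_1+\max V/\mu_1$ and $b=-r_2$.
- By Lemma 8, choose $r_3$ and $B'$ with $B_c'N_3\subset N_2$.

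For all $\tau$ under consideration, in $\tilde\Lambda$ we have
$$N_3\subset N_2\subset\{S_\tau<b\}\subset N_1\subset N_0,\qquad \operatorname{ind}N_3=d.$$

**An essential class.** There is $\zeta\in H_{2d}(\tilde\Lambda,N_3)$ with non-zero image in $H_{2d}(\tilde\Lambda,N_0)$. If $d=0$, both sets are empty and we take a point. If $d>0$, consider the Gysin sequence
$$H^{2d-1}(N_0)\to H^{2d-2}_{S^1}(N_0)\xrightarrow{\ e\ }H^{2d}_{S^1}(N_0).$$
The class $e^{d-1}$ has a preimage. This preimage restricts non-trivially to $N_3$, because $e^{d-1}$ does. Dualizing and using that $\tilde\Lambda$ is contractible gives $\zeta$.

Let $\mathrm{pr}:\tilde\Lambda\to\Lambda$ be the projection, and define
$$F:\mathbb T^n\times\tilde\Lambda\to\Lambda,\quad F(c,x)=\mathrm{pr}(B'_cx),\qquad G:\Lambda\to\tilde\Lambda,\quad G(\mathrm{pr}\,x)=B_{-x(0)}x .$$
Both maps are well defined by Lemma 8. Put $\Theta=F_*([\mathbb T^n]\times\zeta)\in H_*(\Lambda,\mathrm{pr}\,N_2)$.

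The composite of $F$ with evaluation at $0$ is homotopic to the projection onto $\mathbb T^n$. Hence $\Theta\cap o$ is a non-zero multiple of $\mathrm{pr}_*\zeta$.

The map $G$ sends $\mathrm{pr}\,N_1$ into $N_0$. The maps $x\mapsto B_{-sx(0)}x$, $0\le s\le1$, join the inclusion $(\tilde\Lambda,N_3)\to(\tilde\Lambda,N_0)$ to $G\circ\mathrm{pr}$. So $\mathrm{pr}_*\zeta$ is non-zero modulo $\mathrm{pr}\,N_1$. Thus $\Theta$ is essential for every $S_\tau$ under consideration.

**Monotonicity.** The countably many minimax functions $\tau\mapsto c_\tau(\omega)$ are non-increasing. At almost every $\tau$ they are all differentiable.

Fix such a $\tau$ and a class $\omega$, and put $c=c_\tau(\omega)$. For $\tau'<\tau$ near $\tau$, let $\varepsilon=1/\tau'-1/\tau$. Then $c_{\tau'}(\omega)<c+L\varepsilon$ for a fixed $L$. Since $S_{\tau'}\ge S_\tau+\varepsilon K$,
$$\{S_{\tau'}<c+L\varepsilon\}\subset\{S_\tau<c\}\cup\{S_\tau<c+L\varepsilon,\ K<L\}.$$
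Lemma 4 now proves (a).

**Proof of (b).** Let $V$ range over a separable Banach space continuously and densely embedded in $C^\infty$. The map $(V,\tau,x)\mapsto\nabla S_\tau(x)$ is transverse to zero. Indeed, its $x$-derivative is self-adjoint and Fredholm, and a non-zero vector field $\xi$ along $x$ satisfies $\int d_xV_1(t,x)\xi\,dt\ne0$ for some potential $V_1$ in the space.

By the Sard–Smale theorem, for a dense set of $V$ the zeros $(\tau,x)$ form a transversally cut out 1-manifold. For these $V$, Sard's theorem shows that for almost every $\tau$ all contractible solutions are nondegenerate.

Take a countable dense set of such $V$ and apply (a). For almost every $\tau$, each of them has at least $2^n$ nondegenerate solutions. These persist under small changes of $V$. ∎

## 6. Proof of Theorem 3

A resonant cyclotron motion will impose an integral constraint on a third coordinate. We first prove an a priori bound under that constraint. It is a quantitative form of the Sturm–Hurwitz argument behind the four-vertex theorem. Integrals in $t$ are over one period $2\pi$.

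**Lemma 9.** *There is an absolute constant $C$ with the following property. Let $A$ be smooth and non-decreasing, let $\ell(t)=R\sin(t-t_0)$, and let $z$ be a $2\pi$-periodic $C^2$ function with*
$$\ddot z=A'(z)\ell+f,\qquad\int A(z)e^{it}\,dt=0 .$$
*Then $\int|\ell|A'(z)\,dt\le C\|f\|_\infty$.*

*Proof.* Suppose not. After translating time and rescaling $z$ and $A$, there is a sequence of such data with
$$\ell=\sin t,\qquad \int|\ell|A'(z)\,dt=2,\qquad \|f\|_\infty\to0 .$$
For $t\in[0,\pi]$, put $m_\pm(t)=\int_0^tA'(z(\pm s))\sin s\,ds$. Then, uniformly in $t$,
$$\dot z(\pm t)=\dot z(0)+m_\pm(t)+o(1).\tag{10}$$
By periodicity, $M_\pm=m_\pm(\pi)\to1$.

For $0<s<1$, let $t_\pm(s)$ be the least $t$ with $m_\pm(t)=sM_\pm$. Set
$$q_\pm=\tan(t_\pm/2),\qquad U=M_+q_++M_-q_-,\qquad W=M_+/q_++M_-/q_- .$$
These are positive integrable functions. The functions $q_\pm$ and $U$ are non-decreasing, and $W$ is non-increasing.

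The constraint gives $\int(1\mp\cos t)A'(z)\dot z\,dt=0$. Use $1\mp\cos t=|\tan(t/2)|^{\pm1}|\sin t|$, change variables to $s$, and insert (10). This shows that the measures $U\,ds$ and $W\,ds$ both have barycentre $-\dot z(0)+o(1)$. The first barycentre is at least $1/2$ and the second is at most $1/2$. So both tend to $1/2$, and $\dot z(0)\to-1/2$.

For $\hat U=U/\int U$ we obtain
$$\int_0^1|\hat U(s)-\hat U(\tfrac12)|\,|s-\tfrac12|\,ds=\int_0^1\hat U(s)(s-\tfrac12)\,ds\to0 .$$
By monotonicity, $\hat U\to1$ locally uniformly on $(0,1)$. The same holds for $W/\int W$.

Now $U/W=(1+o(1))q_+q_-$, and both $q_\pm$ are non-decreasing. Hence $q_\pm(s')/q_\pm(s)\to1$ for all $s,s'$. Since $\log\tan(t/2)$ has derivative at least $1$, along a subsequence each of $t_\pm(s)$ converges to a limit independent of $s$.

By (10), $\dot z$ converges boundedly to $-1/2$ on an arc and to $1/2$ on its complement, apart from the endpoints. As $\int\dot z\,dt=0$, both arcs have length $\pi$. After a time translation, $z(t)-z(0)\to-|t|/2$ uniformly on $[-\pi,\pi]$.

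For $\min z<c<\max z$, the set $\{z>c\}$ therefore lies between $\{|t|<r-o(1)\}$ and $\{|t|<r+o(1)\}$, uniformly in $c$, where $r=2(z(0)-c)$. Far along the sequence, $\int_{\{z>c\}}\cos t\,dt>0$ for every such $c$:

- if $r\le\pi/4$, then $\cos t>0$ on the set;
- if $r\ge3\pi/4$, then $\cos t<0$ on its complement;
- otherwise the integral is $2\sin r+o(1)$.

Since $A'(z)\not\equiv0$, we conclude that
$$\int A(z)\cos t\,dt=\int_{\min z}^{\max z}A'(c)\int_{\{z>c\}}\cos t\,dt\,dc>0 .$$
This contradicts the constraint. ∎

### The example

Choose a smooth non-decreasing $A:\mathbb R\to\mathbb R$ such that

- $A'$ is 1-periodic and is positive exactly on $(0,\frac12)+\mathbb Z$;
- $A'(\frac12-z)=A'(z)$;
- $A(z)=e^{-1/z}$ for small $z>0$.

Choose a smooth, odd, non-decreasing $\chi$ with $\chi(s)=s$ on $[-3,3]$ and $|\chi|\le4$. Put $\kappa=10^{-3}$. For $\varepsilon>0$ with $\varepsilon A(1)$ irrational, define on $\mathbb T^3$
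$$\sigma=dx\wedge dy+\varepsilon A'(z)\,dz\wedge dx,$$
$$E(t,z)=\varepsilon\Big[\cos2\pi z\,\cos t+\kappa\,\chi\Big(\frac{\sin2\pi z}{2\pi\varepsilon}+0.9\Big)-\kappa m_\varepsilon\Big].$$
The constant $m_\varepsilon$ is chosen so that $\int_0^1E\,dz=0$. By dominated convergence, $m_\varepsilon\to0$. There is then a smooth potential with $-\partial_zV(t/2\pi,z)=E(t,z)$. Equation (1) reads
$$\ddot x=-\dot y+\varepsilon A'(z)\dot z,\qquad \ddot y=\dot x,\qquad \ddot z=-\varepsilon A'(z)\dot x+E(t,z).\tag{11}$$

Consider a $2\pi$-periodic solution in the class $(k_x,k_y,k_z)$. Integrating the first two equations gives $k_y=\varepsilon A(1)k_z$ and $k_x=0$. So the solution is contractible.

For a symplectic example on $\mathbb T^4$, choose orthonormal linear coordinates $(x,y,z,w)$ such that $z$ is a standard coordinate and $\mathbb R\partial_w\cap\mathbb Z^4=0$. Add $\varepsilon\,dz\wedge dw$ to $\sigma$. This adds the equation $\ddot w=\varepsilon\dot z$, and the term $-\varepsilon\dot w$ to $\ddot z$. Integration now gives $k_z=k_x=k_y=0$, hence $k_w=0$. Thus $\dot w=\varepsilon(z-\bar z)$, where $\bar z$ is the time average.

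Higher dimensions follow by taking products. It remains to show that these two systems have no $2\pi$-periodic solution for small $\varepsilon$. Suppose solutions exist along a sequence $\varepsilon\to0$. We pass to subsequences freely.

**Step 1: reduction.** By (11), $v=\dot x$ satisfies $\ddot v+v=\varepsilon\frac{d^2}{dt^2}A(z)$. Hence $\int A(z)e^{it}dt=0$, and $v$ differs from a first harmonic by $O(\varepsilon\|\dot z\|_\infty)$. In both systems, therefore,
$$\ddot z=A'(z)\ell+E(t,z)+e(t),\qquad \ell=R\sin(t-t_0),\quad R\ge0,\qquad\|e\|_\infty\le C\varepsilon^2\|\dot z\|_\infty .\tag{12}$$
Lemma 9 gives $\|\dot z\|_\infty\le\int|\ddot z|\,dt\le C(\varepsilon+\varepsilon^2\|\dot z\|_\infty)$. Thus
$$\|\dot z\|_\infty=O(\varepsilon),\qquad\int|\ell|A'(z)\,dt=O(\varepsilon),\qquad \|e\|_\infty=O(\varepsilon^3).\tag{13}$$

We may assume that $z$ converges uniformly to a constant $z_*\in[0,1)$. The substitution $z\mapsto\frac12-z$ preserves the constraint and (12), with the signs of $\ell,e,\kappa$ reversed. Allowing $\kappa=\pm10^{-3}$, we may thus assume $z_*\ne\frac12$.

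**Step 2: $\int\ell A'(z)\,dt=o(\varepsilon)$.** This is trivial if $A'(z)\equiv0$. If $A'(z_*)>0$, then $R=O(\varepsilon)$ by (13), and the claim follows from $\int\ell\,dt=0$. The remaining case is $z_*=0$ and $z_1:=\max z>0$.

By (13), $z\ge z_1-z_1^2$ on an interval of length $z_1^2$. On this interval $A(z)\ge cA(z_1)$ and $A'(z)\ge cA'(z_1)$, and the integral of $|\ell|$ is at least $cRz_1^4$. Hence
$$RA'(z_1)\le C\varepsilon z_1^{-4},\qquad\int A(z)\,dt\ge cz_1^2A(z_1).$$

Fix $\gamma\in(0,1)$. Where $z\le(1-\gamma)z_1$, the ratios $A(z)/A(z_1)$ and $A'(z)/A'(z_1)$ are $O(e^{-\gamma/z_1})$. Since $z_1\to0$,
$$|\ell|A'(z)=o(\varepsilon),\qquad \frac{A(z)}{\int A(z)\,dt}\to0\qquad\text{uniformly on }\{z\le(1-\gamma)z_1\}.\tag{14}$$

Near $0$ we have $A(z)=z^2A'(z)$. The constraint therefore gives
$$\int\ell A'(z)\,dt=\int\ell A'(z)\big(1-z^2/z_1^2\big)\,dt .$$
The integrand vanishes where $z\le0$. By (13) and (14), the absolute value of the integral is at most $C\gamma\varepsilon+o(\varepsilon)$, with $C$ independent of $\gamma$. The claim follows.

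**Step 3: the limit profile.** Integrating (12) gives $\int E(t,z)\,dt=o(\varepsilon)$. Therefore
$$\int\chi\Big(\frac{\sin2\pi z}{2\pi\varepsilon}+0.9\Big)dt\to0 .$$
The argument of $\chi$ has bounded oscillation by (13), so it must be bounded. Hence $z_*=0$, and $z/\varepsilon$ converges uniformly to a Lipschitz function $h$ with $\int\chi(h+0.9)\,dt=0$.

In particular $h+0.9$ vanishes somewhere. Since $\chi$ is the identity on $[-3,3]$,
$$\text{if }\ \max h-\min h\le3,\quad\text{then }\ \bar h=-0.9 .\tag{15}$$
We contradict (15) in each of the two possible cases.

*Case $\max z\le0$.* Then $h\le0$ and $|\ddot h-\cos t|\le4|\kappa|$. Integrating twice gives
$$|h-\bar h+\cos t|\le4\pi^2|\kappa|<0.04 .$$
So the oscillation of $h$ is less than $3$. Taking $t=\pi$ gives $\bar h<-0.96$, contrary to (15).

*Case $z_1=\max z>0$.* Then $h_1=\max h\ge0$ and $z_1=O(\varepsilon)$. Every compact subset of $\{h<h_1\}$ eventually lies in $\{z\le(1-\gamma)z_1\}$ for some $\gamma>0$. So (14) applies there, with two consequences.

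First, $\ddot h\le1+4|\kappa|$ on $\{h<h_1\}$.

Second, the probability measures $A(z)\,dt/\int A(z)\,dt$ converge to a probability measure supported on $\{h=h_1\}$. Its first Fourier coefficient vanishes, so its support lies in no open half-circle. Hence every component $(t_1,t_2)$ of $\{h<h_1\}$ has length at most $\pi$.

On such a component, the maximum principle gives
$$0\le h_1-h(t)\le\tfrac12(1+4|\kappa|)(t-t_1)(t_2-t).$$
Thus the oscillation of $h$ is at most $1.004\,\pi^2/8<3$, and
$$\bar h\ge h_1-1.004\,\pi^2/12>-0.83 .$$
This again contradicts (15). ∎
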